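# A SHORT PROOF OF THE CRITICAL EXPONENTS OF PLANAR GRADIENT PERCOLATION

Claude

*Autonomous unpublished manuscript*

We give a new proof of Nolin's theorem on the width, uniqueness and length of the gradient percolation front on the triangular lattice. It starts from the same exponents of homogeneous percolation as the original proof, but needs neither separation of arms nor quasi-multiplicativity for inhomogeneous measures. The comparison with critical percolation comes from one self-bounding inequality. Uniqueness and concentration then follow from two moment estimates.

**1. Introduction.** Gradient percolation was proposed by Sapoval, Rosso and Gouyet [9] as a model of diffusion fronts. The density of black sites falls linearly across a strip, and an interface forms near the level where this density is critical.

Consider the sites $x+ye^{i\pi/3}$ of the triangular lattice with $0\le x\le \ell$ and $-N\le y\le N$. They form a strip $\mathcal S$ of length $\ell=\ell_N$. Color them independently, a site being black with probability
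$$p(y)=\frac12-\frac{y}{2N}$$
and white otherwise. A *front* is a path of the dual hexagonal lattice that joins the two lateral sides of $\mathcal S$, with black sites of $\mathcal S$ on one side and white ones on the other. Let $T_N$ be the number of edges of the highest front, and write $[\pm h]$ for the band $\{|y|\le h\}$.

We say that an event has *overwhelming probability* if, for some $\delta'>0$ and all large $N$, it fails with probability at most $\exp(-N^{\delta'})$. The exponents predicted in [9] were established by Nolin.

THEOREM 1 ([6]). *Fix $\delta>0$ and $\gamma\ge1$.*

- (a) *If $\ell\ge N^{4/7}$, then with overwhelming probability no front, and no black left-right crossing of $\mathcal S$, is contained in $[\pm N^{4/7-\delta}]$.*
- (b) *If $N^{4/7}\le\ell\le N^\gamma$, then with overwhelming probability every front is contained in $[\pm N^{4/7+\delta}]$.*
- (c) *If $\ell\ge N^{4/7+\delta}$, then with overwhelming probability there is exactly one front.*
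- (d) *If $N^{4/7+\delta}\le\ell\le N^\gamma$, then*
$$\mathbb E[T_N]=N^{3/7+o(1)}\ell,\qquad \operatorname{Var}[T_N]\le N^{10/7+o(1)}\ell,$$
*and $T_N/\mathbb E[T_N]\to1$ in $L^2$.*

This collects Theorems 6 and 13 and Propositions 7, 11 and 12 of [6]. There, (b) is stated for the highest black crossing, which runs along the highest front.

The main work in [6] is to show that two-arm probabilities survive an inhomogeneous perturbation of the parameter. Following Kesten [5], the proof uses extension and separation lemmas that are uniform over inhomogeneous measures, a generalized FKG inequality, and Kesten's bound on an integrated four-arm sum. Uniqueness requires a separate construction. The theory is developed in full in [7], and the sharper estimates of [8] rest on it too. Other approaches to stability appear in [2] and [3, Lemma 8.4], and a new approach to separation in [4].

Theorem 1 tolerates errors $N^{o(1)}$, so we can work a small power of $N$ below the correlation length. This allows three simplifications.

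- *Stability.* We bound the absolute error in Russo's formula rather than a logarithmic derivative. Only upper bounds on arm probabilities enter, and these multiply by independence. The relation $5/4=1+1/4$ between the two arm exponents also takes care of pivotal sites near the boundary.
- *Gluing.* We only need the two ends of a single interface arc to be far apart. This is a union bound at $p=1/2$.
- *Uniqueness.* One contact between the bottom and top clusters makes the front unique. So (c) follows from the moment bounds by the Cauchy–Schwarz inequality.

Besides Harris' inequality, we import only the facts on *homogeneous* percolation stated in Section 2. They are the critical two- and four-arm exponents, and the correlation length exponent with its Russo–Seymour–Welsh (RSW) bound. They come from the work of Kesten, Smirnov, Lawler, Schramm and Werner (see [5, 12]), and [6] starts from them as well. No lemma of [6] is used.

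Several ingredients are borrowed. The localization argument, the three annuli in the second moment, and the use of local uniqueness to decorrelate the front are from [6]. Decomposing a pivotal event into annuli goes back to [5]. Inductive proofs of stability occur in [1, 3], and our continuity argument is of the type used in the lace expansion [11]. Separating endpoints by discarding an unlikely event near the boundary is in the spirit of [12, Section 4.2] and [10, Appendix].

**2. Preliminaries on homogeneous percolation.**

2.1. *Setting.* A site is identified with the hexagon centered at it. An *edge* is always an edge of the hexagonal lattice, and its position is that of its midpoint. Distances are Euclidean, and $D(z,r)$ is an open disc. Thus the hexagon $v$ lies in $D(v,1)$, and the closure of $D(e,1/4)$ meets no edge other than $e$. The *height* of a point is its oblique coordinate $y$.

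The letters $c,C$ denote positive absolute constants. Terms $o(1)$ may depend on the fixed parameters $\delta,\gamma,\varepsilon,\kappa$, and are uniform in everything else. We write $\mathbb P_p$ for percolation with constant parameter $p$.

In a coloring of the plane, the edges between hexagons of different colors form disjoint simple loops and doubly infinite paths, called *interfaces*. We orient them with black on the right. The hexagons along either side of an interface arc form a connected set of one color.

2.2. *Arm exponents.* Let $\operatorname{Ann}(z;r,R)=\{w:r<|w-z|<R\}$. A *traversal* of this annulus is an interface arc that has one end on each boundary circle and otherwise lies in the annulus. The number of traversals is even. For $j\in\{2,4\}$, let $A_j(z;r,R)$ be the event that there are at least $j$ of them. If $R\le r$, the annulus is empty and we take $A_j(z;r,R)$ to be the sure event. Set
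$$\alpha_2=1/4,\qquad \alpha_4=5/4 .$$

PROPOSITION 2 ([12]). *As $n\to\infty$, uniformly in $z$, in $1/4\le r<R\le n$ and in the edge $e$,*
$$\mathbb P_{1/2}(A_j(z;r,R))\le n^{o(1)}(r/R)^{\alpha_j},\tag{1}$$
$$\mathbb P_{1/2}(A_2(e;1/4,n))\ge n^{-1/4-o(1)}.\tag{2}$$

The usual statement concerns the critical probability $\pi_j(r,R)$ of $j$ arms of alternating colors. Such arms are equivalent to $j$ traversals, up to a bounded change of the radii. Theorem 4 of [12] gives $\pi_j(r_0,R)=R^{-\alpha_j+o(1)}$ for a fixed large $r_0$. This yields (1), because $\pi_j(r_0,r)\pi_j(r,R)\le C\pi_j(r_0,R)$ at criticality ([5], [10, Appendix]). It yields (2) by a union bound over the edges meeting the inner circle, since all edges are equivalent under lattice symmetries.

2.3. *Correlation length.* Away from $p=1/2$ we only quote bounds on increasing events.

PROPOSITION 3 ([5, 12]). *Let $0\le\eta\le1/4$. The terms $o(1)$ below refer to $\eta\to0$.*

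(i) *There is a length $L(\eta)=\eta^{-4/3+o(1)}$, with $L(0)=\infty$, such that for all $z$ and $10\le s\le L(\eta)$,*
$$\mathbb P_{1/2-\eta}(\operatorname{Ann}(z;s,2s)\text{ contains a black circuit around }z)\ge c .$$

(ii) *For $\eta>0$ and all sites $u,v$,*
$$\mathbb P_{1/2-\eta}(\text{a black path joins }u\text{ to }v)\le\exp(-\eta^{4/3+o(1)}|u-v|).$$

Part (i) is the RSW bound below Kesten's characteristic length. For (ii), let $\tau(w)$ be the probability that $0$ is joined to $w$. Theorem 1(iv) of [12] says that $\tau(k)=e^{-k/\xi+o(k)}$ along the positive integers, with $\xi=\eta^{-4/3+o(1)}$. Harris' inequality gives $\tau(w)\tau(w')\le\tau(w+w')$, and hence $\tau(k)\le e^{-k/\xi}$ for every $k$. For a general site we may assume $|\arg w|\le\pi/6$ by symmetry. Then $w+\bar w$ is an integer at least $|w|$, so $\tau(w)^2\le\tau(w+\bar w)\le e^{-|w|/\xi}$.

**3. Localization of the front.**

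3.1. *Contact edges and scales.* Let $\mathbb P$ be the gradient measure. We extend it to the whole plane by truncating $p(y)$ to $[0,1]$, so that fronts are arcs of interfaces.

The bottom row of $\mathcal S$ is black and its top row is white. Let $B$ and $W$ be the clusters of these two rows in $\mathcal S$. Distinct fronts are disjoint, and each separates the bottom row from the top row. The upper boundary of $B$ is a front whose black side lies in $B$. The lower boundary of $W$ is a front whose white side lies in $W$. Define the set of *contact edges*
$$F=F(\mathcal S)=\{\text{edges between a hexagon of }B\text{ and a hexagon of }W\}.$$
If $\mathcal S'$ is a substrip made of consecutive columns, then $F(\mathcal S')\subseteq F(\mathcal S)$.

LEMMA 4. *If $F\ne\emptyset$, there is exactly one front, and its set of edges is $F$.*

PROOF. For each $e\in F$, some path of sites from the bottom to the top changes color only at $e$. Every front crosses this path, and so contains $e$. Hence the front is unique and contains $F$. Being unique, it borders both $B$ and $W$, so it is contained in $F$. □

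Given $\varepsilon\in(0,1/100)$, we use the scales
$$M=N^{4/7+\varepsilon},\qquad n=N^{4/7-2\varepsilon},\qquad m=n^{1-\kappa},\quad\text{where }\kappa=\varepsilon/2.\tag{3}$$
Note that $M/m\le N^{4\varepsilon}$. For large $N$,
$$|p(y)-1/2|\le 5M/N\le n^{-3/4-\kappa}\quad\text{throughout }[\pm10M].\tag{4}$$
Since $L(n^{-3/4-\kappa})\ge n$ for large $N$, Proposition 3(i) and monotonicity give the following.

(RSW) *Let $s\ge10$. If $s\le n$ and $\operatorname{Ann}(z;s,2s)\subseteq[\pm10M]$, this annulus contains a circuit around $z$ of a prescribed color with probability at least $c$. The same bound holds, for every $s\ge 10$, for black circuits in annuli below the real axis and white circuits in annuli above it.*

3.2. *Localization.*

PROOF OF THEOREM 1(a). We may assume $\delta<1/100$. Take $\varepsilon=\delta/3$ and $h=N^{4/7-\delta}$. The strip contains at least $cN^\delta$ disjoint annuli $\operatorname{Ann}(z;2h,4h)$ centered on the real axis. A white circuit in any one of them excludes a black left-right crossing inside $[\pm(h+1)]$, and therefore a front inside $[\pm h]$. By (RSW) and independence, the probability that there is no such circuit is at most $(1-c)^{cN^\delta}$. □

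PROOF OF THEOREM 1(b). Suppose that a front has a point above height $2M$. Its diameter exceeds $\frac23N^{4/7}$, so we can follow it from this point until it first reaches distance $N^{4/7}/3$. The black side of this arc stays above height $M$ and joins two sites at distance at least $N^{4/7}/4$.

Apply Proposition 3(ii) with $\eta=M/2N$, sum over pairs of sites, and argue symmetrically below height $-2M$. For each fixed $\varepsilon$ and large $N$, we obtain
$$\mathbb P(\text{some front leaves }[\pm2M])\le2|\mathcal S|^2\exp(-N^{4\varepsilon/3+o(1)})\le\exp(-N^{\varepsilon}).\tag{5}$$
It remains to choose $\varepsilon<\delta$. □

**4. Length and uniqueness of the front.**

4.1. *Arm estimates.* In this subsection, $\kappa\in(0,1)$ is fixed and $n\to\infty$. Let $\mathcal P_t$ be the set of product measures whose parameters all lie in $[1/2-t,1/2+t]$. An *endpoint event* of an annulus is an event determined by the set of pairs (initial point, final point) of its traversals. The events $A_j$ are examples.

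LEMMA 5 (Stability). *The following hold uniformly over $P\in\mathcal P_\eta$, where $\eta=n^{-3/4-\kappa}$.*

(i) *For any family of at most four disjoint annuli, with radii $r_k\ge1/4$ and $0<R_k\le n$,*
$$P\Big(\bigcap_kA_{j_k}(z_k;r_k,R_k)\Big)\le n^{o(1)}\prod_k(r_k/R_k)^{\alpha_{j_k}}.$$

(ii) *If $r\ge1/4$, $10r\le R\le n$, and $E\subseteq A_j(z;r,R)$ is an endpoint event of $\operatorname{Ann}(z;r,R)$, then*
$$|P(E)-\mathbb P_{1/2}(E)|\le n^{-\kappa+o(1)}(r/R)^{\alpha_j}.$$

PROOF. For $0\le t\le1/4$, let $\Lambda(t)$ be the smallest number $\Lambda\ge20$ such that
$$P(A_j(z;r,R))\le\Lambda\,(r/R)^{\alpha_j}$$
for all $P\in\mathcal P_t$, $j\in\{2,4\}$, $z\in\mathbb C$ and $1/4\le r<R\le n$. Annuli with $R\le10r$ impose no constraint, since $10^{5/4}<20$. By (1), $\Lambda(0)=n^{o(1)}$. For fixed $n$ the function $\Lambda$ is Lipschitz, because each of these events depends on at most $Cn^2$ sites. We shall bound $\Lambda(t)$ in terms of itself.

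**1st step: disjoint annuli.** For $P\in\mathcal P_t$ and annuli as in (i),
$$P\Big(\bigcap_kA_{j_k}(z_k;r_k,R_k)\Big)\le(20\Lambda(t))^4\prod_k(r_k/R_k)^{\alpha_{j_k}}.\tag{6}$$
To see this, discard the annuli with $R_k\le10r_k$, and replace the radii of the others by $5r_k$ and $R_k/2$. Each new event contains the old one, and depends only on sites centered in the old annulus. The new events are therefore independent, and (6) follows.

**2nd step: pivotal sites.** Let $E$ be as in (ii), and let $P\in\mathcal P_t$. A site $v$ is *pivotal* if changing its color changes whether $E$ occurs. This requires $r-1\le\rho\le R+1$, where $\rho=|v-z|$. Assume that $\rho>4$, and set
$$d=\max\{1,\ \min(\rho-r,\ R-\rho,\ \rho/4)\}.$$
We claim that if $E$ occurs and $v$ is pivotal, then the following four events occur:
$$A_j(z;r,\rho/2),\qquad A_j(z;2\rho,R),\qquad A_2(v;d,\rho/4),\qquad A_4(v;1,d).\tag{7}$$

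The first two follow from $E\subseteq A_j(z;r,R)$.

For the third, note that some traversal touches the hexagon $v$ for at least one of its two colors. Otherwise the traversals would not depend on this color. That traversal has diameter at least $R-r\ge0.9(\rho-1)>\rho/2$, so it leaves $D(v,\rho/4)$. It thus contains a traversal of $\operatorname{Ann}(v;d,\rho/4)$, which is present whatever the color of $v$.

For the fourth, we may assume $d>1$, so that $D(v,d)\subseteq\operatorname{Ann}(z;r,R)$. Call *strand* an interface arc that joins a vertex of the hexagon $v$ to the boundary of $\operatorname{Ann}(z;r,R)$, and meets neither the hexagon nor this boundary in between. The oriented strands do not depend on the color of $v$. For either color, the interfaces inside the annulus connect the strands in pairs. If there were zero or two strands, this pairing would be forced, and the endpoint pairs of the traversals would not depend on the color of $v$. So there are at least four strands, each containing a traversal of $\operatorname{Ann}(v;1,d)$. This proves the claim.

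The four annuli in (7) are disjoint, so (6) gives
$$P(E,\ v\text{ pivotal})\le C\Lambda(t)^4\Big(\frac rR\Big)^{\alpha_j}\Big(\frac d\rho\Big)^{1/4}d^{-5/4}=C\Lambda(t)^4\Big(\frac rR\Big)^{\alpha_j}\frac{1}{\rho^{1/4}\,d}.$$
At most $Ck$ sites have $k\le\rho<k+1$. The sum of $\rho^{-1/4}d^{-1}$ over the sites considered is therefore at most
$$C\sum_{4\le k\le R+1}k^{3/4}\Big(\frac1{1+|k-r|}+\frac1{1+|R-k|}+\frac1k\Big)\le Cn^{3/4}\log n .$$
Each of the boundedly many sites with $\rho\le4$ contributes at most $P(E)\le\Lambda(t)(r/R)^{\alpha_j}$. Altogether,
$$\sum_vP(E,\ v\text{ pivotal})\le C\Lambda(t)^4\,n^{3/4}(\log n)\,(r/R)^{\alpha_j}.\tag{8}$$

**3rd step: closing the inequality.** The derivative of $P(E)$ in the parameter of $v$ is $P(E\mid v\text{ black})-P(E\mid v\text{ white})$. Its absolute value is at most $P(v\text{ pivotal})\le4P(E,\ v\text{ pivotal})$, since each color has probability at least $1/4$. Interpolate the parameters linearly between $\mathbb P_{1/2}$ and $P$. All the intermediate measures lie in $\mathcal P_t$, so (8) yields
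$$|P(E)-\mathbb P_{1/2}(E)|\le Ct\,\Lambda(t)^4\,n^{3/4}(\log n)\,(r/R)^{\alpha_j}.\tag{9}$$
Taking $E=A_j(z;r,R)$, we get
$$\Lambda(t)\le\Lambda(0)+Ct\,\Lambda(t)^4\,n^{3/4}\log n .$$
If $\Lambda(t)=2\Lambda(0)$ for some $t\le\eta$, this implies $1\le C\Lambda(0)^3n^{-\kappa}\log n$, which is false for large $n$. By continuity, $\Lambda(\eta)<2\Lambda(0)=n^{o(1)}$. Now (6) gives (i) and (9) gives (ii). □

Next we produce interface arcs that are easy to extend. On the event $A_2(e;1/4,n)$, follow the interface through $e$ in both directions until it first hits $\partial D(e,n)$. This gives an arc $\lambda_e$, oriented from a point $a$ to a point $b$. With $m=n^{1-\kappa}$, let
$$E_e=A_2(e;1/4,n)\cap\{|b-a|\ge m,\ |\arg(b-a)|\le\pi/6\}.$$

LEMMA 6. *Uniformly over hexagons $H$ and measures $P$ as in Lemma 5,*
$$\sum_{e\text{ side of }H}P(E_e)\ge n^{-1/4-o(1)}.$$

PROOF. Each $E_e$ is an endpoint event of $\operatorname{Ann}(e;1/4,n)$. By Lemma 5(ii), replacing $P$ by $\mathbb P_{1/2}$ changes the sum by at most $n^{-1/4-\kappa+o(1)}$. So we may take $P=\mathbb P_{1/2}$.

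Fix a side $e$. Choose at most $Cn/m$ points of $\partial D(e,n)$ so that every point of this circle is within distance $m$ of one of them. Suppose that $A_2(e;1/4,2n)$ occurs and $|b-a|<m$. Then $a,b\in D(w,2m)$ for one of the chosen points $w$. The interface visits in turn $\partial D(e,2n)$, $a$, $e$, $b$ and $\partial D(e,2n)$, so $A_4(w;2m,n/2)$ occurs. So does $A_2(e;1/4,n/2)$, in a disjoint annulus. By Lemma 5(i), the probability of this situation is at most
$$n^{o(1)}\,\frac nm\Big(\frac mn\Big)^{5/4}n^{-1/4}=n^{-1/4-\kappa/4+o(1)}.$$
Comparing with (2) at radius $2n$, we find that $\lambda_e$ exists and has $|b-a|\ge m$ with probability at least $n^{-1/4-o(1)}$.

Split this event into six according to the direction of $b-a$. A rotation about the center of $H$ by a suitable multiple of $\pi/3$ maps each part into $E_{e'}$ for some side $e'$ of $H$. These rotations preserve $\mathbb P_{1/2}$, and the lemma follows. □

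4.2. *Attaching an arc to the front.* We return to the gradient measure and the scales (3). By (4), Lemmas 5 and 6 apply to events that depend only on sites in $[\pm10M]$.

Let $G_e$ be the event that some path of sites in $\mathcal S$ goes from below height $-2M$ to above height $2M$, and is black until it crosses $e$ and white afterwards.

LEMMA 7. *Let $e$ be an edge of $\mathcal S$ with $|\operatorname{Im}e|\le n$, at distance at least $9M$ from the lateral sides. For large $N$,*
$$\mathbb P(G_e)\ge N^{-C\varepsilon}\,\mathbb P(E_e).$$

PROOF. Fix a possible value $\lambda$ of $\lambda_e$ on $E_e$, with ends $a,b$. Let $K^-$ and $K^+$ be the sets of hexagons along its right and left sides, and let $K=K^-\cup K^+$. The event $\{\lambda_e=\lambda\}$ says exactly that $K^-$ is black and $K^+$ is white.

Extend $\lambda$ by the two rays of the line $(ab)$ that lie outside $D(e,n)$. The resulting simple curve cuts the plane into a lower part $U^-$, on its right, and an upper part $U^+$. Let $V$ be the set of sites of $\mathcal S$ at distance more than $1$ from both rays. Let $V^\pm$ be the set of sites of $V\setminus K$ that lie in $U^\pm$. Define
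$$G^-=\{\text{a black path in }V^-\text{ joins a site below height }-2M\text{ to a neighbor of }K^-\},$$
$$G^+=\{\text{a white path in }V^+\text{ joins a site above height }2M\text{ to a neighbor of }K^+\}.$$
The events $\{\lambda_e=\lambda\}$, $G^-$ and $G^+$ depend on disjoint sets of sites, and together they imply $G_e$. After summing over $\lambda$, it is thus enough to show that the unconditional probabilities $\mathbb P(G^\pm)$ are at least $N^{-C\varepsilon}$. We treat $G^-$, the other case being symmetric.

We pass a vertical chain of circuits between the two rays. Put $u=(a+b)/2$ and $t_0=-4M$, and define
$$z_k=u+it_k,\qquad s_k=\frac{m+|t_k|}{20},\qquad t_{k+1}=t_k+\frac32s_k .$$
Stop at the first index $q$ with $t_q\ge4n$. The quantity $m+|t_k|$ stays in $[m,5M]$. It is multiplied by $37/40$ at each step before $t_k$ changes sign, and by $43/40$ at each step after. Hence $q+1\le C\log(M/m)\le C\varepsilon\log N$.

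The annuli $\operatorname{Ann}(z_k;s_k,2s_k)$ lie within distance $5M$ of $e$, and have the following properties.

- *Their sites belong to $V$.* The rays start at distance at least $m/2$ from $u$ and make an angle at least $\pi/3$ with the vertical. Their distance from $z_k$ is therefore at least $\frac{\sqrt3}2\max(m/2,|t_k|)\ge5s_k$.
- *Circuits in consecutive annuli meet.* The centers are $\frac32s_k$ apart, and $0.9\le s_{k+1}/s_k\le1.1$. So the two inner discs overlap, and each sticks out of the outer disc of the other annulus. The circuits can be neither exterior to each other nor nested.
- *(RSW) applies to black circuits in each of them.* If $|t_k|\ge4n$, then $2s_k\le|t_k|/8$. As $|\operatorname{Im}u|\le2n$, the annuli with $t_k\le-4n$ lie below the real axis. The others have $|t_k|\le5n$ and $10\le s_k\le n$.
- *The first lies in $U^-$, below height $-2M$, and the last lies in $U^+$.* This follows from the same bound $2s_k\le|t_k|/8$, since $\lambda$ stays within distance $2n$ of $u$.

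By Harris' inequality, all these annuli contain black circuits with probability at least $c^{q+1}\ge N^{-C\varepsilon}$. In that case a black path in $V$ leads from a site of $U^-$ below height $-2M$ to a site of $U^+$. It can only leave $U^-$ across $\lambda$, so it visits $K$ while still in $U^-$. Its first site in $K$ thus belongs to $K^-$, and all its earlier sites belong to $V^-$. Hence $G^-$ occurs. □

4.3. *Two moments.* The rest of Theorem 1 will be deduced from the next estimate.

PROPOSITION 8. *Fix $\delta>0$ and $\gamma\ge1$. Uniformly for $N^{4/7+\delta}\le\ell\le N^\gamma$,*
$$\mathbb E|F|\ge N^{3/7-o(1)}\ell,\qquad \mathbb E[|F|^2]\le N^{6/7+o(1)}\ell^2 .$$

PROOF. Fix a small $\varepsilon<\delta$, and let $\mathcal L$ be the event that all fronts lie in $[\pm2M]$. The number of edges is polynomial in $N$. So by (5), the complement of $\mathcal L$ contributes $o(1)$ to the expectations below.

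*First moment.* On $G_e\cap\mathcal L$, every front separates the two ends of the path defining $G_e$, and so contains $e$. This applies to the upper boundary of $B$ and to the lower boundary of $W$. Hence $e\in F$.

At least $\ell n$ sites of $\mathcal S\cap[\pm n]$ are at distance at least $10M$ from the lateral sides. Apply Lemmas 6 and 7 to the sides of these hexagons. Each edge is counted at most twice, so
$$\mathbb E|F|\ge\sum_e\mathbb P(G_e)-o(1)\ge\tfrac12\,\ell n\cdot n^{-1/4-o(1)}N^{-C\varepsilon}-o(1)\ge N^{3/7-C'\varepsilon}\ell$$
for large $N$, with $C'$ an absolute constant.

*Second moment.* Let $e\neq f$ be edges of $\mathcal S$ in $[\pm2M]$, and put $d=\min(|e-f|,n)$. If both are in $F$, then by Lemma 4 they lie on a front, whose diameter exceeds $2n$. So the events
$$A_2(e;1/4,d/2),\qquad A_2(f;1/4,d/2),\qquad A_2(e;2d,n)$$
occur. Their annuli are disjoint, the third being empty when $d\ge n/2$. Lemma 5(i) gives
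$$\mathbb P(e,f\in F)\le n^{o(1)}d^{-1/2}(d/n)^{1/4}=n^{-1/4+o(1)}d^{-1/4}.$$
There are at most $C\ell M$ edges in the band. For fixed $e$, the sum of $d^{-1/4}$ over $f$ is at most $Cn^{7/4}+C\ell Mn^{-1/4}\le C\ell Mn^{-1/4}$. On $\mathcal L$ the set $F$ lies in the band, and so
$$\mathbb E[|F|^2]\le(\ell M)^2n^{-1/2+o(1)}+C\ell M+o(1)\le N^{6/7+3\varepsilon+o(1)}\ell^2 .$$
Since $\varepsilon$ can be taken arbitrarily small, both bounds follow. □

4.4. *Uniqueness.*

PROOF OF THEOREM 1(c). We may assume $\delta<1/2$. For a strip $\mathcal S'$ of length $\lceil N^{4/7+\delta/2}\rceil$, Proposition 8 and the Cauchy–Schwarz inequality give
$$\mathbb P(F(\mathcal S')\ne\emptyset)\ge\frac{(\mathbb E|F(\mathcal S')|)^2}{\mathbb E[|F(\mathcal S')|^2]}\ge N^{-o(1)}.$$
The strip $\mathcal S$ contains at least $N^{\delta/2}/2$ disjoint horizontal translates of $\mathcal S'$. They are independent, so
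$$\mathbb P(F(\mathcal S)=\emptyset)\le\exp(-N^{\delta/2-o(1)}).\tag{10}$$
Lemma 4 completes the proof. □

4.5. *Expected length and convergence in $L^2$.*

PROOF OF THEOREM 1(d). By Lemma 4 and (10), $T_N=|F|$ with overwhelming probability. Both variables are at most $3|\mathcal S|$, so $T_N-|F|\to0$ in $L^2$. Proposition 8 and the inequality $(\mathbb E|F|)^2\le\mathbb E[|F|^2]$ now give $\mathbb E[T_N]=N^{3/7+o(1)}\ell$.

For the variance, fix a small $\varepsilon<\delta$ and let $M$ be as in (3). Partition the columns of $\mathcal S$ into consecutive substrips $\mathcal S_1,\mathcal S_2,\dots$ of lengths between $M$ and $3M$. Let $\widehat{\mathcal S}_k$ be the union of $\mathcal S_k$ and its one or two neighbors. Let $X_k$ count the edges of $F(\widehat{\mathcal S}_k)$ whose black hexagon lies in $\mathcal S_k$. Then $X_k$ and $X_l$ are independent when $|k-l|\ge3$.

By (10), with $\varepsilon$ in place of $\delta$, all the sets $F(\mathcal S_k)$ are nonempty with overwhelming probability. On this event, each substrip contains a bottom-to-top path that is first black and then white. We claim that then $|F|=\sum_kX_k$.

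Indeed, $F(\widehat{\mathcal S}_k)\subseteq F$. Conversely, let $e\in F$ have its black hexagon in $\mathcal S_k$, and follow a black path from this hexagon to the bottom. Before it can leave $\widehat{\mathcal S}_k$, it must cross a neighboring substrip. There it meets the bottom-to-top path at a black site, from which it can be rerouted to the bottom inside that substrip. The same argument applies to the white path from $e$ to the top. So $e\in F(\widehat{\mathcal S}_k)$, which proves the claim.

It follows that $T_N-\sum_kX_k\to0$ in $L^2$. Applying Proposition 8 to each $\widehat{\mathcal S}_k$, we get
$$\operatorname{Var}\Big[\sum_kX_k\Big]\le5\sum_k\mathbb E[X_k^2]\le\frac{\ell}{M}\,M^2N^{6/7+o(1)}=N^{10/7+\varepsilon+o(1)}\ell .$$
As $\varepsilon$ is arbitrary, this is the stated bound on $\operatorname{Var}[T_N]$. Finally,
$$\frac{\operatorname{Var}[T_N]}{\mathbb E[T_N]^2}\le\frac{N^{4/7+o(1)}}{\ell}\le N^{-\delta+o(1)}\longrightarrow0,$$
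which is the convergence in $L^2$. □

**5. Scope of the method.** Lemma 5 stops a small power short of the correlation length. This costs nothing in Theorem 1, but it does not recover the estimates up to constants obtained in [8]. We have also not treated the accessible perimeter, for which [6, Section 5] outlines analogous results. Its arms do not alternate in color, so the endpoint events used here do not describe it directly.
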